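\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\renewcommand{\IEEEQED}{\IEEEQEDopen}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle{#1}\rangle}

\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}{Example}
\newtheorem*{algE}{Algorithm E}

\begin{document}

\title{Algebraic Soft-Decision Decoding of Hermitian Codes\\ Beyond the Koetter--Vardy Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
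\maketitle

\begin{abstract}
A soft-decision decoder for long Hermitian codes is given whose worst-case guarantee is better, by a constant factor, than that of Koetter--Vardy decoding with infinite multiplicities. The list size is bounded, and the cost is $\tilde O(n^{(\omega+2)/3})$ field operations at length $n$. In large characteristic the decoder applies to every nondegenerate weight matrix that is not close to a rational matrix with small denominator. In every characteristic it applies to weight matrices with long tails, such as those of QAM on a Gaussian channel. Examples show that some weight matrices must be excluded.
\end{abstract}

\section{Introduction}

Koetter and Vardy \cite{KV} turned the list decoder of Guruswami and Sudan \cite{GS} into a soft-decision decoder for Reed-Solomon codes, and Lee and O'Sullivan \cite{LO} did the same for the Hermitian code $C_u$ of length $n$. Given a multiplicity matrix $M=[m_{i\gamma}]$, the decoder of \cite{LO} computes a $Q$-polynomial of $z$-degree at most $l$ with $O(l^5n^{10/3})$ multiplications. Every codeword whose score exceeds the weighted degree of $Q$ is a root. When $M$ is scaled up without limit, this guarantee tends to
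\begin{equation}\label{eqKV}
	\score_M(c)>\Bigl(u\sum_{i,\gamma}m_{i\gamma}^2\Bigr)^{1/2},
\end{equation}
which we call the Koetter--Vardy threshold. For hard decisions it is the Johnson bound. Later work lowered the cost of interpolation and root-finding to $\tilde O(n^{(\omega+2)/3})$ for bounded $l$, where $\omega$ is an exponent of matrix multiplication \cite{NB,JNSV,BRS}. As far as we know, \eqref{eqKV} has remained the best worst-case guarantee for efficient decoding of Hermitian codes.

For Reed-Solomon codes over prime fields, the Johnson bound was recently overcome by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}; see also \cite{Jer,HKS}. They interpolate a differential equation satisfied by all nearby codewords, and then solve it. The second step needs the characteristic to be at least the dimension of the code. A Hermitian code has characteristic at most $n^{1/3}$, and a differential equation can then have far too many solutions to list: all $p$th powers satisfy $f'=0$. The difficulty is real, since in small characteristic there are Reed-Solomon codes with superpolynomial lists just past the Johnson bound \cite{GR,AGG}.

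We show that the threshold \eqref{eqKV} can nevertheless be lowered by a constant factor for Hermitian codes, with bounded lists and at cost $\tilde O(n^{(\omega+2)/3})$, unless the multiplicity matrix has a special form (Theorem \ref{main}). No assumption is made on how the errors arise. Our decoder never solves a differential equation. It interpolates one of first order, interpolates a second one modulo the first, and eliminates the derivative. The result is an ordinary polynomial in $z$, which takes the place of the $Q$-polynomial. The main work is to show that the second interpolation can fail only for special matrices.

The first interpolation is a weighted version of the first-order case of \cite{BCPZZ}. That case is traced there to a submission by the user \texttt{nasqret} to the Proximity Prize, and was also studied by Gabizon (see \cite{HKS}). The analysis of the second interpolation borrows from the geometry of surfaces. Confining curves to the leaves of a foliation and then studying its canonical class is the method of Bogomolov \cite{Bog} and McQuillan \cite{McQ}. Discriminants are used in a similar way in \cite{DEG}. Our inequalities \eqref{eqsing} and \eqref{eqtang} are forms of the count of singular points and of the tangency formula for foliations \cite{Bru}. We prove what we need directly, in positive characteristic.

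Section II fixes notation and collects facts on heights and multiplicities. Section III states the main theorem and constructs the differential equation. The interpolation algorithm is given in Section IV, and its complexity in Section V. Section VI contains examples that limit any further improvement. For algebraic curves and codes, see \cite{Ful,Sti}.

\section{Preliminaries}

\subsection{Hermitian curves and codes}

Let $q$ be a power of a prime $p$ and $\F=\F_{q^2}$. Let $R=\F[x,y]$, where $y^q+y=x^{q+1}$, and let $K$ be the quotient field of $R$. This function field has genus $g=q(q-1)/2$, a single place $P_\infty$ at infinity, and $n=q^3$ other rational places $P_1,\dots,P_n$. Note that $g<n/q$. We write $\deg a=-v_{P_\infty}(a)$ for $a\in K$. For $0<u<n$, we identify a codeword of $C_u$ with the function $f\in\calL(uP_\infty)$ whose values at $P_1,\dots,P_n$ it lists.

Let $f'=df/dx$. Since $y'=x^q$, differentiation maps $R$ to $R$, and $\deg f'\le\deg f+2g$. The function $T=x-x(P_i)$ is a uniformizing parameter at $P_i$.

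\subsection{Differential polynomials}

We work in the polynomial ring $K[z,z']$, and call $f$ a solution of $G\in K[z,z']$ if $G(f,f')=0$. For nonzero $G=\sum a_{ij}z^iz'^j$ and a place $P\ne P_\infty$, put
\[
	\deg G=\max_{i,j}\bigl(\deg a_{ij}+iu+j(u+2g)\bigr),\qquad v_P(G)=\min_{i,j}v_P(a_{ij}).
\]
On $R[z]$, $\deg$ is the $u$-weighted degree of \cite{LO}. For a codeword $f$ we have $\deg G(f,f')\le\deg G$. Ordinary degrees are written $\deg_z$ and $\deg_{z'}$, and partial derivatives are written as subscripts. Let
\[
	\calP(r,\Delta)=\{G\in R[z,z']\mid \deg_{z'}G\le r,\ \deg G\le\Delta\}.
\]

The height of $G$ is
\[
	\hgt(G)=\deg G-\sum_{P\ne P_\infty}v_P(G)\deg P.
\]
It is additive on products by Gauss's lemma, and it vanishes on $K^*$. Considering one coefficient shows that $\hgt(G)$ is at least $u$ times the total degree of $G$ in $z,z'$. We call $G$ \emph{reduced} if $G\in R[z,z']$ and $\deg G\le\hgt(G)+g$. A reduced polynomial has $v_P(G)=0$ at all but at most $g$ places. As every divisor of degree $g$ has a nonzero Riemann-Roch space, every nonzero $G$ becomes reduced after multiplication by a suitable element of $K^*$.

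\subsection{Local multiplicity}

A point is a pair $s=(P,\gamma)$ with $P=P_i$ for some $i$ and $\gamma\in\F$. The points with $P=P_i$ form column $i$. Put $\zeta=z-\gamma$, and let $\calO_r$ be the set of elements of $\F[[T]][\zeta,z']$ of degree at most $r$ in $z'$. Let $E$ be a new variable. Define $w_s(G)$ to be the order in $T$ of $G$ after the substitution
\begin{equation}\label{eqsub}
	\zeta=Tz'+T^2E.
\end{equation}
Equivalently, we may substitute $\zeta=TU$ and $z'=U-TE$, with another new variable $U$. The function $w_s$ is a valuation, and on $R[z]$ it is the usual multiplicity at $s$. If $f\in R$ and $f(P)=\gamma$, then $T^2$ divides $f-\gamma-Tf'$, and so
\begin{equation}\label{eqcontact}
	v_P(G(f,f'))\ge w_s(G).
\end{equation}
We also use the normalized multiplicity $m_s(G)=w_s(G)-v_P(G)$. It is additive and vanishes on $K^*$.

Let $\lambda(r,m)$ be the codimension of $\{G\in\calO_r\mid w_s(G)\ge m\}$ in $\calO_r$.

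\begin{lem}\label{lemlocal}
We have $0\le m_s(G)\le2\deg_zG$. For $0\le r\le C$ and $m\ge-C$,
\[
	\lambda(r,m)=(r+1)\,\frac{m(m+1-r)}2+O_C(1).
\]
\end{lem}

\begin{IEEEproof}
Write $G\in\calO_r$ as $\sum_iT^ig_i(\zeta/T,z')$, where $g_i(U,z')$ has degree at most $i$ in $U$ and at most $r$ in $z'$. Let $k_i$ be the exponent of $U-z'$ in $g_i$. Under \eqref{eqsub}, a nonzero $i$th summand begins with $T^{i+k_i}E^{k_i}$ times a nonzero polynomial in $z'$. These terms cannot cancel, so $w_s(G)=\min_i(i+k_i)$. If $v_P(G)=0$, then $g_i\ne0$ for some $i\le\deg_zG$, and $k_i\le i$. This gives the first claim.

The $g_i$ divisible by $(U-z')^k$ form a space of dimension $(i+1-k)_+(r+1-k)_+$, where $a_+=\max(a,0)$. Taking $k=m-i$, we get for $m\ge2r$
\[
	\lambda(r,m)=(r+1)\binom{m+1}2-\sum_{k=1}^r(m+1-2k)(r+1-k).
\]
This has the stated form. For $-C\le m<2r$ both sides of the claim are bounded.
\end{IEEEproof}

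For $H,H^*\in R[z]$, let $I_s(H,H^*)=\dim_\F\F[[T,\zeta]]/(H,H^*)$ be the intersection number at $s$. We use its standard properties \cite[Section 3.3]{Ful} and the following form of B\'ezout's theorem.

\begin{lem}\label{lembez}
Let $H,H^*\in R[z]$ be nonzero and coprime in $K[z]$. Suppose that $\deg_zH\le\ell$, $\deg H\le h$ and $\ell u\le h$, and that $H^*,\ell^*,h^*$ satisfy the same conditions. Let $\Sigma$ be a set of points at whose places $\min(v_P(H),v_P(H^*))=0$. Then
\[
	\sum_{s\in\Sigma}I_s(H,H^*)\le\ell h^*+\ell^*h-\ell\ell^*u.
\]
\end{lem}

\begin{IEEEproof}
Lowering $\ell$ and $\ell^*$ to the true $z$-degrees does not increase the right side. It then bounds the pole order of the resultant of $H$ and $H^*$, a nonzero element of $R$. At the place $P$ of a point of $\Sigma$, the order of the resultant is the sum of the intersection numbers of the two curves along $P\times\mathbb P^1$.
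\end{IEEEproof}

\section{Soft-decision decoding beyond the threshold}

Condition \eqref{eqKV} does not change when $M$ is scaled, so we normalize. A \emph{weight matrix} is a matrix $\nu=[\nu_s]$ of nonnegative reals, indexed by the points, such that
\[
	\sum_s\nu_s^2=u\quad\text{and every column has sum at most $1$.}
\]
The score of a codeword is $\score(f)=\sum_i\nu_{(P_i,f(P_i))}$, and \eqref{eqKV} becomes $\score(f)>u$. A matrix $[\pi_s]$ of posterior probabilities can be scaled to a weight matrix exactly when $u\le\sum\pi_s^2$. This is the range in which the expected score of a word drawn from $[\pi_s]$ reaches the Koetter--Vardy threshold.

We say that $\nu$ is \emph{$\eps$-nondegenerate} if
\[
	u\ge\eps n\quad\text{and}\quad\sum_{\nu_s\ge\eps}\nu_s\ge u+\eps n.
\]
The second condition says, roughly, that a fixed part of the weight lies in entries bounded away from $0$ and $1$.

\begin{thm}\label{main}
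For every $\eps>0$ there is an integer $\mu_0$, and for every $\eps,\delta>0$ there are $\eta>0$, $l$ and $q_0$, such that the following holds for $q\ge q_0$. Let $\nu$ be an $\eps$-nondegenerate weight matrix satisfying one of these conditions.
\begin{itemize}
\item[(a)] $p>\mu_0$, and $\sum_s\dist(J\nu_s,\Z)^2\ge\delta n$ for $J=1,2,\dots,\mu_0$.
\item[(b)] After the $\mu_0$ largest entries of each column are deleted, the remaining entries of size at least $\delta$ have sum at least $\delta n$.
\item[(c)] Each column has $L$ nonzero entries, all equal to $\theta$, where $L\theta\le1-\delta$. Moreover either $L\theta(1-\theta)\ge\frac12+\delta$, or both $p\theta(1-\theta)\ge1+\delta$ and $|\theta-\frac12|\ge\delta$.
\end{itemize}
Then all codewords with
\[
	\score(f)\ge(1-\eta)u
\]
are roots of one nonzero polynomial in $R[z]$ of $z$-degree at most $l$. They can be found with $\tilde O(n^{(\omega+2)/3})$ operations in $\F$, where the implied constant depends on $\eps$ and $\delta$.
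\end{thm}

Condition (b) and the first alternative in (c) put no restriction on the characteristic.

\begin{ex}
Label a $q\times q$ square of $\Z^2$ by the elements of $\F$, and use it as a QAM constellation on a Gaussian channel of fixed variance. Consider any sequence of outputs in the convex hull of the square, with posterior matrix $[\pi_s]$, and let $\rho n\le u\le\sum\pi_s^2$ for a fixed $\rho>0$. For each fixed $j$ and large $q$, the $j$th largest entry of every column of $\nu$ is bounded below by a positive constant. The case $j=2$ gives nondegeneracy, because $\sum_{\nu_s\ge\eps}\nu_s-u\ge\sum_{\nu_s\ge\eps}\nu_s(1-\nu_s)-\eps n$. The case $j=\mu_0+1$ gives (b). So the theorem applies to all such outputs, also in characteristic $2$.
\end{ex}

Condition (c) is about list recovery, where $L$ candidate symbols are given at each position. Here $u/n=L\theta^2$, and the Johnson bound asks for $L\theta n$ agreements.

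\begin{cor}
Fix $L\ge1$ and $0<\rho<1/L$, and let $u=\lfloor\rho n\rfloor$. Suppose that
\[
	\sqrt{L\rho}-\rho>\tfrac12,\qquad\text{or that}\qquad \sqrt{L\rho}-\rho>L/p\ \text{ and }\ (L,\rho)\ne(1,\tfrac14).
\]
There is $\eta=\eta(L,\rho)>0$ such that, for large $q$, the codewords of $C_u$ that agree with given lists of size $L$ in at least $(1-\eta)\sqrt{L\rho}\,n$ positions are bounded in number and can be found with $\tilde O(n^{(\omega+2)/3})$ operations.
\end{cor}

For instance, this covers half-rate codes with $L=1$ when $p\ge5$, and $L=3$ with $0.134\le\rho<1/3$ in every characteristic.

The proof of Theorem \ref{main} rests on one count. From now on $\nu$ is $\eps$-nondegenerate. For an integer $t\ge1/\eps$, called the scale, set
\[
	M_s=\lfloor t\nu_s\rfloor,\qquad S=\{s\mid\nu_s\ge1/t\},\qquad\Delta=tu-2n,\qquad\kappa=\sum_{s\in S}\nu_s-u.
\]
Then $\eps n\le\kappa\le n$. Since $u<n$,
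\begin{equation}\label{eqscore}
	\score(f)\ge(1-1/t)u\quad\text{implies}\quad\sum_iM_{(P_i,f(P_i))}>\Delta.
\end{equation}
For integers $r$, $h$ and $a=(a_s)_{s\in S}$, define
\[
	\chi(r,h,a)=\dim\calP(r,\Delta-h)-\sum_{s\in S}\lambda(r,M_s-a_s).
\]

\begin{lem}\label{lemcount}
Given $C$ and $t_0$, there is an integer $t^*=t^*(\eps,C,t_0)$ with the following property. If $q\ge t^*$, there are a scale $t\in[t_0,t^*]$ and a real number $\Gamma\le3n$ such that
\[
	\Bigl|\chi(r,h,a)-(r+1)t\Bigl(\frac r2\kappa-h+\sum_{s\in S}\nu_sa_s-\Gamma\Bigr)\Bigr|\le tn
\]
whenever $0\le r\le C$, $0\le h\le Cn$ and $0\le a_s\le C$.
\end{lem}

\begin{IEEEproof}
Implied constants depend only on $\eps$ and $C$. We may increase $t_0$, and we have $tg\le n$ for $t\le q$. For $0\le c=O(n)$ and large $t$, the Riemann-Roch theorem gives
\[
	\dim\calP(0,tu-c)=\sum_{i\ge0}(tu-c-iu)_++O(tg)=\frac{t^2u}2+t\Bigl(\frac u2-c\Bigr)+O(n).
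\]
Summing over $c=2n+h+j(u+2g)$ for $0\le j\le r$, we get
\[
	\dim\calP(r,\Delta-h)=(r+1)\Bigl(\frac{t^2u}2+t\Bigl(\frac{1-r}2u-2n-h\Bigr)\Bigr)+O(n).
\]
Put $\vartheta_s=t\nu_s-M_s\in[0,1)$. By Lemma \ref{lemlocal},
\[
	\sum_{s\in S}\lambda(r,M_s-a_s)=(r+1)\sum_{s\in S}\Bigl(\frac{t^2\nu_s^2}2+t\nu_s\Bigl(\frac{1-r}2-\vartheta_s-a_s\Bigr)\Bigr)+O(|S|).
\]
The difference is the stated main term, with
\[
	\Gamma=2n+\frac\kappa2-\sum_{s\in S}\nu_s\vartheta_s-\frac t2\sum_{s\notin S}\nu_s^2\le3n
\]
and an error of at most $C'(n+|S|)$ for some integer $C'=C'(\eps,C)$.

Assume that $t_0$ is an integer with $t_0\ge2C'$, and consider the scales $t=2^it_0$ for $0\le i<4C'$. The sum of $|S|/t$ over these scales is at most $2\sum\nu_s\le2n$. So one of them has $|S|\le tn/(2C')$, and for it the error is at most $tn$.
\end{IEEEproof}

Let $r_1=\lceil10/\eps\rceil$. Apply Lemma \ref{lemcount} with $C=r_1$ and $t_0=1/\eps$. Call the scale obtained $t_1$, and put $A=t^*$. The number $A$ depends only on $\eps$. We define $\mu_0=2A+2$.

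\begin{prop}\label{propode}
At scale $t_1$, there is a nonzero $Q_1\in\calP(r_1,\Delta)$ with $w_s(Q_1)\ge M_s$ for all $s\in S$. Every codeword with $\score(f)\ge(1-1/A)u$ is a solution of $Q_1$.
\end{prop}

\begin{IEEEproof}
Since $r_1\kappa/2\ge5n$, we have $\chi(r_1,0,0)>0$, so $Q_1$ exists. By \eqref{eqcontact} and \eqref{eqscore}, $Q_1(f,f')\in R$ has more than $\Delta$ zeros, while its pole order is at most $\Delta$.
\end{IEEEproof}

Every divisor of $Q_1$ in $K[z,z']$ has height at most $Au$, and hence total degree at most $A$ in $z,z'$.

\section{An interpolation algorithm}

Let $0<\beta\le\min(\delta,\eps/3)$ be a small constant, to be chosen in Proposition \ref{propnone} in terms of $\eps$ and $\delta$. Put
\[
	B=2A(A+1),\qquad r_0=\lceil6/\beta\rceil,\qquad r_2=A+\lceil(3A+3)/\beta\rceil.
\]
Apply Lemma \ref{lemcount} again, with $C=r_2+2r_0(B+1)$ and $t_0=\max(A,1/\beta)$. Throughout this section, $t,S,M_s,\Delta,\kappa,\Gamma$ and $\chi$ refer to the new scale. We take $\eta=1/t^*$ for the new $t^*$, and call $f$ a \emph{target} if it is a codeword with $\score(f)\ge(1-\eta)u$. Both \eqref{eqscore} and Proposition \ref{propode} apply to targets. We take $q\ge q_0=\max(t^*,C)$, so that in particular $g\le\beta n\le u$.

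\subsection{Interpolation modulo a differential equation}

For nonzero $G\in K[z,z']$, define
\[
	\sigma(G)=\hgt(G)-\sum_{s\in S}\nu_sm_s(G).
\]
This is additive and vanishes on $K^*$. As the column sums are at most $1$,
\begin{equation}\label{eqsigma}
	\sigma(G)\le\deg G-\sum_{s\in S}\nu_sw_s(G)\qquad\text{for }G\in R[z,z'].
\end{equation}

The next lemma says that if $\sigma$ is sufficiently negative on $K[z]$, then the ordinary $Q$-polynomial already does what we want.

\begin{lem}\label{lemnef}
Suppose some nonzero $H\in K[z]$ has $\hgt(H)\le Bu$ and $\sigma(H)\le-\beta n$. Then there is a nonzero $Q_0\in\calP(0,\Delta)$ with $w_s(Q_0)\ge M_s$ for all $s\in S$.
\end{lem}

\begin{IEEEproof}
Take $H$ reduced, and put $h=r_0\deg H$ and $a_s=r_0m_s(H)$. Then $h-\sum\nu_sa_s\le r_0(\sigma(H)+g)\le-5n$, so $\chi(0,h,a)>0$ by Lemma \ref{lemcount}. Hence there is a nonzero $F\in\calP(0,\Delta-h)$ with $w_s(F)\ge M_s-a_s$ for all $s\in S$. Take $Q_0=H^{r_0}F$.
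\end{IEEEproof}

\begin{lem}\label{lemcut}
Let $W$ divide $Q_1$, let $d=\deg_{z'}W\ge1$, and suppose $\sigma(W)+d\kappa\ge\beta n$. Then there is $G\in\calP(r_2,\Delta)$, not divisible by $W$ in $K[z,z']$, such that for all $s=(P,\gamma)\in S$
\begin{equation}\label{eqmodW}
	G\in\{F\in\calO_{r_2}\mid w_s(F)\ge M_s\}+T^{-v_P(W)}W\calO_{r_2-d}.
\end{equation}
Every target that is a solution of $W$ is a solution of $G$.
\end{lem}

\begin{IEEEproof}
The last claim follows from \eqref{eqcontact} and \eqref{eqscore}. Write $r=r_2$ and $a_s=m_s(W)$. Since $w_s$ is a valuation, the right side of \eqref{eqmodW} has codimension $\lambda(r,M_s)-\lambda(r-d,M_s-a_s)$ in $\calO_r$.

Suppose $WF\in\calP(r,\Delta)$. By Gauss's lemma, the coefficient of $z^iz'^j$ in $F$ lies in the Riemann-Roch space of a fixed divisor of degree $\Delta-\hgt(W)-iu-j(u+2g)$. At most $(r+1)t$ of these degrees are nonnegative. So the multiples of $W$ in $\calP(r,\Delta)$ form a space of dimension at most $\dim\calP(r-d,\Delta-\hgt(W))+(r+1)tg$, and $(r+1)tg\le tn$.

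It therefore suffices to show that $\chi(r,0,0)-\chi(r-d,\hgt(W),a)>tn$. Note that
\[
	(r+1)r-(r-d+1)(r-d)=d(2r-d+1)\ge2d(r-d+1).
\]
By Lemma \ref{lemcount}, the difference of the two values of $\chi$ is at least
\[
	t\bigl((r-d+1)(\sigma(W)+d\kappa)-d\Gamma\bigr)-2tn>(3A+3)tn-3Atn-2tn=tn.
\]
\end{IEEEproof}

\subsection{Exceptional factors}

In this subsection and the next, we assume that no $Q_0$ as in Lemma \ref{lemnef} exists. Thus
\begin{equation}\label{eqnef}
	\sigma(H)>-\beta n\qquad\text{for all nonzero $H\in K[z]$ with $\hgt(H)\le Bu$.}
\end{equation}
An irreducible factor $W$ of $Q_1$ is \emph{exceptional} if $W_{z'}\ne0$ and $\sigma(W)+\kappa\deg_{z'}W<\beta n$. We derive the consequences of the existence of such a factor, which we take to be reduced.

\begin{lem}
An exceptional factor has degree $1$ in $z'$.
\end{lem}

\begin{IEEEproof}
Suppose $d=\deg_{z'}W\ge2$. The discriminant $H\in R[z]$ of $W$ with respect to $z'$ is nonzero. It is homogeneous of degree $2d-2$ and isobaric of weight $d(d-1)$ in the coefficients of $W$. Hence
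\[
	\hgt(H)\le\deg H\le(2d-2)\deg W-d(d-1)u\le Bu.
\]
At $s\in S$, substitute $\zeta=TU$ and $z'=U-TE$ in $W$. The result is divisible by $T^{m_s(W)}$, and its discriminant with respect to $E$ is $T^{d(d-1)}H$. So $w_s(H)\ge(2d-2)m_s(W)-d(d-1)$. Now \eqref{eqsigma} gives
\[
	\sigma(H)\le(2d-2)(\sigma(W)+g)+d(d-1)\kappa<(d-1)(4\beta n-d\kappa)\le-\beta n,
\]
contrary to \eqref{eqnef}.
\end{IEEEproof}

So $W=Dz'-N$ with $D,N\in R[z]$. We will see that at most points this equation has the local form of the next lemma. Let $\frakm=(T,\zeta)\subset\F[[T,\zeta]]$, and let $\ord$ be the $\frakm$-adic order.

\begin{lem}\label{lemdic}
Let $D,N\in\F[[T,\zeta]]$ be coprime, let $k=\ord D$, and suppose $\Theta=\zeta D-TN\in\frakm^{k+2}$. Then $k\ge1$, the initial forms of $D$ and $N$ are $TV$ and $\zeta V$ for a form $V$ of degree $k-1$, and $\zeta^{k+1}$ divides $D(0,\zeta)$. If $H$ divides $D$ and $m=\ord H$, then
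\begin{itemize}
\item[(i)] $I(D,N)\ge k^2+k-1$;
\item[(ii)] $I(H,N)+I(H,H_\zeta)\ge m(m+k)$;
\item[(iii)] $I(H,H_\zeta)\ge m^2-m+1$, provided that $D$ divides a power of $H$.
\end{itemize}
\end{lem}

\begin{IEEEproof}
The first claims follow by comparing terms of degree at most $k+1$ in $\zeta D$ and $TN$, and by setting $T=0$.

(i) If $\Theta=0$, then $(D,N)$ is a unit multiple of $(T,\zeta)$, and the claim is clear. Otherwise let $o=\ord\Theta\ge k+2$. Extend the field, and apply one linear transformation to both $(T,\zeta)$ and $(D,N)$. This multiplies $\Theta$ by a nonzero constant, and we can arrange that $I(\Theta,T)=o$. Then $I(D,T)=o-1$, so
\[
	I(D,N)=I(D,\Theta)-I(D,T)\ge(k-1)o+1\ge k^2+k-1.
\]

(ii) The left side equals $I(H,F)$ with $F=DH_T+NH_\zeta-mVH$. By Euler's identity, the terms of degree $k+m-1$ in $F$ cancel. Hence $F\in\frakm^{k+m}$.

(iii) Here $T$ divides the initial form of $H$, and so it divides the part of degree $m-1$ of $H_\zeta$. If this part is zero, the intersection number is at least $m^2$. If not, the two curves have a common tangent, and the intersection number exceeds $m(m-1)$.
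\end{IEEEproof}

We write $X\lesssim Y$ for $X\le Y+O(\beta n)$, where the constant depends only on $\eps$. We write $X\approx Y$ if also $Y\lesssim X$. Put
\[
	h=\deg W-u,\qquad\mu=\max(\deg_zD,\ \deg_zN-1).
\]
Then $\deg D\le h$, $\deg N\le h+u$, $\mu u\le h$ and $\mu\le A$. For each column $i$ and each $s\in S$ in that column, put
\[
	b_i=v_{P_i}(D)-v_{P_i}(W)\ge0,\qquad k_s=m_s(W)-1,\qquad\tau_s=m_s(D)+b_i-k_s.
\]
We have $|k_s|\le2A$. That $W$ is exceptional gives $h\lesssim\sum_S\nu_sk_s$.

Let $D_0,N_0$ be $D,N$ divided by $T^{v_{P_i}(W)}$. The substitution $z'=\zeta/T-TE$ turns $T(D_0z'-N_0)$ into $(\zeta D_0-TN_0)-T^2ED_0$. Therefore
\[
	k_s+2=\min\bigl(\ord(\zeta D_0-TN_0),\ \ord D_0+2\bigr).
\]
As $\ord D_0=m_s(D)+b_i$, we find $\tau_s\ge0$. If $\tau_s=0$, then $\ord D_0=k_s$ and $\zeta D_0-TN_0\in\frakm^{k_s+2}$.

Let $c_i\le1$ be the sum of $\nu_s$ over the points of $S$ in column $i$. Since $\hgt(D)\le h-\sum b_i$, we obtain from \eqref{eqnef}
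\[
	-\beta n<\sigma(D)\le\Bigl(h-\sum_S\nu_sk_s\Bigr)-\sum_ib_i(1-c_i)-\sum_S\nu_s\tau_s.
\]
It follows that
\begin{equation}\label{eqsmall}
	h\approx\sum_S\nu_sk_s,\qquad\sum_ib_i(1-c_i)\approx0,\qquad\sum_S\nu_s\tau_s\approx0,\qquad\sigma(D)\approx0.
\end{equation}

Write $D$ as an element of $K^*$ times $\prod_jD_j^{a_j}$, where the $D_j$ are reduced, and are irreducible and pairwise coprime in $K[z]$. Let $\ell_j=\deg_zD_j$ and $h_j=\deg D_j$. By \eqref{eqnef}, \eqref{eqsmall} and additivity, $\sigma(D_j)\approx0$ for each $j$.

Let $\Sigma$ be the set of $s=(P,\gamma)\in S$ such that $\tau_s=0$, $v_P(W)=0$, and $v_P(D_j)=0$ for all $j$. The last two conditions remove at most $(A+1)g$ columns. Also $\sum_{s\notin S}\nu_s^2\le n/t\le\beta n$. So
\begin{equation}\label{eqSigma}
	\sum_{S\setminus\Sigma}\nu_s\approx0,\qquad\sum_\Sigma\nu_s^2\approx u,\qquad\sum_\Sigma\nu_sk_s\approx h,\qquad\sum_\Sigma\nu_sm_s(D_j)\approx h_j.
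\end{equation}
For small $\beta$, the set $\Sigma$ is not empty. This forces $N\ne0$, and $D,N$ are coprime in $K[z]$ because $W$ is irreducible. Lemma \ref{lemdic} thus applies to $D,N$ at each $s\in\Sigma$, with $k=k_s\ge1$.

Let $\Sigma_i$ be the part of $\Sigma$ in column $i$, and suppose it is not empty. If $b_i=0$, then $D(P_i,z)$ is a nonzero polynomial in $z$. If $b_i>0$, then $N(P_i,z)$ is. Counting their roots gives
\begin{equation}\label{eqcol}
	\sum_{\Sigma_i}(k_s+1)\le\mu\quad\text{if }b_i=0,\qquad\qquad\sum_{\Sigma_i}k_s\le\mu+1\quad\text{if }b_i>0.
\end{equation}

Finally, regard $\nu$ as a vector in the Euclidean space $\mathbb R^\Sigma$, and define
\[
	e=(k_s-\mu\nu_s)_{s\in\Sigma},\qquad e_j=(m_s(D_j)-\ell_j\nu_s)_{s\in\Sigma}.
\]

\begin{prop}\label{propineq}
We have $\ip{e,\nu}\gtrsim0$, $\ip{e_j,\nu}\gtrsim0$, and $\ip{e_j,e_{j'}}\lesssim0$ for $j\ne j'$. Moreover
\begin{equation}\label{eqsing}
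	|e|^2+\sum_\Sigma k_s(1-\nu_s)\lesssim|\Sigma|.
\end{equation}
If $p>\mu$, then for every $j$
\begin{equation}\label{eqtang}
	\ip{e_j,e+e_j}\lesssim0.
\end{equation}
\end{prop}

\begin{IEEEproof}
By \eqref{eqSigma}, the first two claims follow from $h\ge\mu u$ and $h_j\ge\ell_ju$. Apply Lemma \ref{lembez} to the pairs $(D_j,D_{j'})$ and $(D,N)$. For $D$ use the bounds $(\mu,h)$, and for $N$ use $(\mu+1,h+u)$. With Lemma \ref{lemdic}(i) this gives
\begin{align*}
	\sum_\Sigma m_s(D_j)m_s(D_{j'})&\le\ell_jh_{j'}+\ell_{j'}h_j-\ell_j\ell_{j'}u,\\
	\sum_\Sigma(k_s^2+k_s-1)&\le(2\mu+1)h-\mu^2u.
\end{align*}
If $p>\mu$, then $D_j$ is separable. Add the bounds for the pairs $(D_j,N)$ and $(D_j,(D_j)_z)$, using $(\ell_j-1,h_j-u)$ for $(D_j)_z$. With Lemma \ref{lemdic}(ii) this gives
\[
	\sum_\Sigma m_s(D_j)\bigl(k_s+m_s(D_j)\bigr)\le(\ell_jh+\mu h_j-\ell_j\mu u)+(2\ell_jh_j-\ell_j^2u).
\]
Substituting \eqref{eqSigma} for $u$, $h$ and $h_j$ turns these three inequalities into the remaining claims.
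\end{IEEEproof}

\subsection{Excluding exceptional factors}

\begin{prop}\label{propnone}
Suppose that $\nu$ satisfies (a), (b) or (c) of Theorem \ref{main}, and that \eqref{eqnef} holds. If $\beta$ is small enough in terms of $\eps$ and $\delta$, then $Q_1$ has no exceptional factor.
\end{prop}

\begin{IEEEproof}
Assume there is one, and keep the notation above.

\emph{Case (b).} By \eqref{eqcol}, $\Sigma$ has at most $\mu+1\le\mu_0$ points in each column. All entries of size at least $\delta$ belong to $S$. Hence $\sum_{S\setminus\Sigma}\nu_s\ge\delta n$, contrary to \eqref{eqSigma}.

\emph{Case (a).} Here $p>\mu+1$. If $\mu=0$, then $|e|^2\ge|\Sigma|$, and \eqref{eqsing} gives $\kappa\approx\sum_\Sigma\nu_s(1-\nu_s)\approx0$, which is false. So $J=\mu+\sum_j\ell_j$ satisfies $1\le J\le\mu_0$. Put
\[
	n_s=k_s+\sum_jm_s(D_j),\qquad\xi=e+\sum_je_j=(n_s-J\nu_s)_{s\in\Sigma}.
\]
Let $b\in\mathbb R^\Sigma$ take the value $b_i$ on $\Sigma_i$. As $k_s=\sum_ja_jm_s(D_j)+b_i$ on $\Sigma_i$,
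\[
	\xi=\sum_j(a_j+1)e_j+b-(\mu-\deg_zD)\nu.
\]
Proposition \ref{propineq} gives $\ip{\xi,e_j}\lesssim0$ and $\ip{\xi,\nu}\gtrsim0$. Hence $|\xi|^2\lesssim\ip{\xi,b}$.

In the following sums, $i$ runs over the columns with $\Sigma_i\ne\emptyset$ and $b_i>0$. For these, $b_i\le k_s\le2A$. So \eqref{eqsmall} and \eqref{eqSigma} give
\begin{equation}\label{eqfull}
	\sum_ib_i\Bigl(1-\sum_{\Sigma_i}\nu_s\Bigr)\approx0,
\end{equation}
and therefore
\begin{equation}\label{eqxi}
	|\xi|^2\lesssim\sum_ib_i\Bigl(\sum_{\Sigma_i}n_s-J\Bigr).
\end{equation}
We know that $\sum_{\Sigma_i}k_s\le\mu+1$ and $\sum_{\Sigma_i}m_s(D_j)\le\ell_j$. So the bracket in \eqref{eqxi} is at most $0$, unless all these are equalities. In that case it equals $1$, and we call the column critical.

In a critical column, $N(P_i,z)$ is a nonzero constant times $\prod_{\Sigma_i}(z-\gamma_s)^{k_s}$, where $s=(P_i,\gamma_s)$. Thus $T$ does not divide the form $V$ of Lemma \ref{lemdic} at any $s\in\Sigma_i$. It follows that $b_i=1$ and $m_s(D)=k_s-1$. These multiplicities sum to $\deg_zD$, so $(D/T)(P_i,z)$ is a nonzero constant times $\prod_{\Sigma_i}(z-\gamma_s)^{k_s-1}$. Hence
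\[
	\frac{(D/T)(P_i,z)}{N(P_i,z)}=\frac{\text{const}}{\prod_{\Sigma_i}(z-\gamma_s)}.
\]
The initial forms of $D/T$ and $N$ are $V$ and $\zeta V$, so the residue at every $\gamma_s$ is $1$. If $|\Sigma_i|\ge2$, the residues sum to zero, and $p$ divides $|\Sigma_i|$. This is impossible as $|\Sigma_i|\le\mu+1<p$.

So a critical column contains a single point $s$ of $\Sigma$, and there $\xi_s=J+1-J\nu_s\ge1$. It contributes at least as much to the left side of \eqref{eqxi} as to the right side. The sum of $\xi_s^2$ over the other points of $\Sigma$ is therefore $O(\beta n)$. Now $\dist(J\nu_s,\Z)$ is at most $|\xi_s|$ at those points, at most $J(1-\nu_s)$ at the points of $\Sigma$ in critical columns, and at most $J\nu_s$ outside $\Sigma$. By \eqref{eqfull} and \eqref{eqSigma}, $\sum_s\dist(J\nu_s,\Z)^2\approx0$. This contradicts (a).

\emph{Case (c).} In this case we let the implied constants depend on $\delta$ too. Nondegeneracy gives $\theta\ge\eps$. So $|S|=Ln$ and $|\Sigma|\approx Ln$, and $\sum b_i\approx0$ by \eqref{eqsmall}. From $\ip{e,\nu}\gtrsim0$ we get $\sum_\Sigma k_s\gtrsim\mu\theta|\Sigma|$. With \eqref{eqsing} this yields
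\[
	\mu\theta(1-\theta)\le1+O(\beta).
\]
Some column has $b_i=0$ and $|\Sigma_i|=L$, so $\mu\ge2L$ by \eqref{eqcol}. This rules out the first alternative of (c).

In the second alternative we get $\mu<p$. Then $H=\prod_jD_j$ is coprime to $H_z$. Lemma \ref{lemdic}(iii) applies to $H$ at the points of $\Sigma$ with $b_i=0$, which are all but $O(\beta n)$ of them. With $m_s=m_s(H)$ and $\ell=\sum\ell_j$, Lemma \ref{lembez} gives
\[
	\sum_\Sigma(m_s^2-m_s+1)\lesssim(2\ell-1)\sum_jh_j-\ell^2u.
\]
By \eqref{eqSigma} and $m_s\le k_s$, this implies
\[
	\Bigl|\sum_je_j\Bigr|^2+|\Sigma|\lesssim(1-\theta)\sum_\Sigma m_s\le(1-\theta)\sum_\Sigma k_s.
\]
Comparison with \eqref{eqsing} shows that $|e|^2\approx0$ and $(1-\theta)\sum_\Sigma k_s\approx|\Sigma|$. Thus $\mu\theta=k+O(\sqrt\beta)$ for an integer $k\ge1$, and $\mu\theta(1-\theta)=1+O(\sqrt\beta)$. As $\mu\le A$, for small $\beta$ the integers $k(\mu-k)$ and $\mu$ are equal. That is, $(k-1)(\mu-k-1)=1$. Hence $k=2$, $\mu=4$ and $\theta=\frac12+O(\sqrt\beta)$, which contradicts $|\theta-\frac12|\ge\delta$.
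\end{IEEEproof}

\subsection{Eliminating the derivative}

We can now state the algorithm. It uses greatest common divisors in $K[z,z']$ and does not need to factor $Q_1$.

\begin{algE}
The input is a weight matrix as in Theorem \ref{main}. The output is a nonzero polynomial in $R[z]$ having every target as a root.
\begin{itemize}
\item[E1.] If there is a nonzero $Q_0\in\calP(0,\Delta)$ with $w_s(Q_0)\ge M_s$ for all $s\in S$, output it and stop.
\item[E2.] Compute $Q_1$ as in Proposition \ref{propode}. Set $\mathcal W\leftarrow\{Q_1\}$ and $Q\leftarrow1$.
\item[E3.] If $\mathcal W$ is empty, clear the denominators of $Q$, output it and stop. Otherwise remove some $W$ from $\mathcal W$. If $W\in K[z]$, set $Q\leftarrow QW$ and repeat E3. If not, go to E4 when $W_{z'}=0$, and to E5 when $W_{z'}\ne0$.
\item[E4.] Scale $W$ so that one coefficient is $1$, and set $G\leftarrow W_x+z'W_z$. If $G\ne0$, go to E6. Otherwise put $W^{1/p}$ in $\mathcal W$ and go to E3.
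\item[E5.] If $F=\gcd(W,W_{z'})$ is not constant, put $F$ and $W/F$ in $\mathcal W$ and go to E3. Otherwise compute $G$ as in Lemma \ref{lemcut}.
\item[E6.] Put $F=\gcd(W,G)$ in $\mathcal W$. Multiply $Q$ by $W/F$ if this lies in $K[z]$, and otherwise by the resultant of $W/F$ and $G/F$ with respect to $z'$. Go to E3.
\end{itemize}
\end{algE}

\begin{prop}\label{propalg}
Algorithm E is correct. The number of its steps and the $z$-degree of its output are bounded in terms of $\eps$ and $\delta$.
\end{prop}

\begin{IEEEproof}
A polynomial output in E1 has every target as a root, by \eqref{eqcontact} and \eqref{eqscore}. If E1 gives no output, then \eqref{eqnef} holds. All members of $\mathcal W$ divide $Q_1$. We first show that on reaching E6, $W$ does not divide $G$, and every target that solves $W$ also solves $G$.

In E4, $G(f,f')$ is the derivative of $W(f,f')$. Here $W\in K[z,z'^p]$. If $W$ divides $G$, then sorting the exponents of $z'$ modulo $p$ shows that $W$ divides both $W_x$ and $W_z$. Then $W_z=0$ by degree, and $W_x=0$ because one coefficient of $W$ is $1$. So $G=0$. In that case all coefficients of $W$ lie in $K^p$, and $W$ is indeed a $p$th power.

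In E5, suppose that $W$ and $W_{z'}$ are coprime. Then every irreducible factor of $W$ has a nonzero derivative with respect to $z'$. None is exceptional, by Proposition \ref{propnone}. Additivity gives $\sigma(W)+\kappa\deg_{z'}W\ge\beta n$, so Lemma \ref{lemcut} applies.

In E6, a common solution of $W$ and $G$ solves either $F$ or both of the coprime polynomials $W/F$ and $G/F$. In the latter case it is a root of the new nonzero factor of $Q$. So at all times each target is a root of $Q$ or solves a member of $\mathcal W$. Each pass discards $W$, or replaces it by one proper divisor, or splits it into two proper divisors. As $Q_1$ has total degree at most $A$, there are $O(A)$ passes. Each contributes a factor of bounded $z$-degree.
\end{IEEEproof}

\section{Complexity Analysis}

In this section $\eps$ and $\delta$ are fixed. The algorithm uses only the $O(n)$ entries of $\nu$ of size at least $\eta$, and we assume that these are given as a list. They determine the two scales, as in the proof of Lemma \ref{lemcount}.

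We write elements of $R$ as polynomials in $y$ of degree less than $q$ over $\F[x]$, and elements of $K$ as fractions. Elements of $R$ of pole order $O(n)$ can be added, multiplied and differentiated with $\tilde O(n)$ operations. The gcds, divisions and resultants in Algorithm E involve polynomials of bounded degree in $z,z'$. They take a bounded number of operations in $K$, so all numerators and denominators have pole order $O(n)$.

For the interpolations we use the following result of \cite{JNSV}. Let an $\F[x]$-linear map be given from $\F[x]^a$ to a module of dimension at most $b\ge a$ over $\F$, on which $x$ acts by a Jordan matrix. Let a shift in $\Z^a$ be given whose entries, less their minimum, have sum $O(b)$. Then a shift-reduced basis of the kernel can be computed with $\tilde O(a^{\omega-1}b)$ operations.

In E1, E2 and E5, the unknown is a combination over $\F[x]$ of $a=O(q)$ monomials $y^jz^iz'^k$. The bound $\deg G\le\Delta$ is a degree bound of size $O(q^2)$ on each coefficient, and we use the negatives of these bounds as the shift. The condition at each of the $O(n)$ points of $S$ is vanishing in an $\F[T]$-module of bounded length, whose Jordan basis costs $O(1)$ operations. So $b=O(n)$. The images of all the monomials cost $O(qn)$ operations.

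Step E5 also needs $T^{-v_P(W)}W$ to bounded precision at each $P_i$. After clearing denominators, $\sum_iv_{P_i}(W)=O(n)$. So we need the expansions of boundedly many elements of $R$ to total precision $O(n)$. We reduce their $q$ coefficients modulo the required powers of the $x-\alpha$, $\alpha\in\F$, apply Horner's rule to the known expansion of $y$ \cite{LO}, and double the precision where it does not suffice. This takes $\tilde O(qn)$ operations.

Thus each basis costs $\tilde O(q^{\omega-1}n)$ operations. The polynomials satisfying the degree bound lie in the $\F[x]$-span of the basis vectors that satisfy it. In E5, one of these $O(q)$ vectors is therefore not divisible by $W$, and we find it with $\tilde O(qn)$ operations.

For a $p$th root in E4, we have $p\le A$, and $a/b=ab^{p-1}/b^p$ reduces the task to an element of $R$. Expand it at $(0,0)$ to precision $O(n)$ and take the root term by term. Recovering an element of $R$ from its expansion is one more problem of the type above.

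Finally, the root-finding algorithm of \cite{NB} finds the roots in $\calL(uP_\infty)$ of a polynomial of bounded $z$-degree and weighted degree $O(n)$ within $\tilde O(n^{(\omega+2)/3})$ operations. Evaluating the roots to compute their scores costs $\tilde O(qn)$. As $q^{\omega-1}n=n^{(\omega+2)/3}$, this and Proposition \ref{propalg} complete the proof of Theorem \ref{main}.

\section{Limits of the improvement}

The conclusion of Theorem \ref{main} does not hold for all nondegenerate weight matrices. The following constructions are known for Reed-Solomon codes \cite{JH,GR,BKR}. They carry over because a polynomial in $x$ of degree $k$ has pole order $qk$, and each value of $x$ occurs at $q$ of the places $P_i$.

\begin{ex}
Let $L\ge2$ divide $q^2-1$, and let $u=(n-q)/L$. In each column give the weight $\theta=L^{-1}\sqrt{1-q^{-2}}$ to the $L$th roots of unity. Each of the $q^2$ codewords $(x+a)^{(q^2-1)/L}$, $a\in\F$, has score $u\sqrt{1-q^{-2}}$. So in every characteristic there are nondegenerate matrices for which the list is unbounded for every fixed $\eta>0$. This shows that the distance condition in (a) and the condition $L\theta\le1-\delta$ in (c) cannot be dropped.
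\end{ex}

\begin{ex}
Let $\Tr$ be the trace polynomial from $\F$ to $\F_p$, and let $a\in\F^*$. The polynomial $\Tr(ax)$ has degree $\theta q^2$ with $\theta=1/p$. It has that many roots in $\F$, and its other terms have degree at most $\theta^2q^2$. The same is true of $\Tr(ax)^{p-1}-1$ with $\theta=1-1/p$. Make these polynomials monic and subtract them from $x^{\theta q^2}$. For $u=\theta^2n$, we get $(q^2-1)/(p-1)$ codewords that agree with $x^{\theta q^2}$ in $\theta n$ positions. With $L=1$ their score is exactly $u$, and $p\theta(1-\theta)=1-1/p$. So the bound $1+\delta$ in (c) cannot be lowered to $1-1/p$.
\end{ex}

\section{Conclusion}

The Koetter--Vardy threshold is not the limit of worst-case soft-decision decoding of Hermitian codes. Under each of the conditions of Theorem \ref{main}, it can be passed by a constant factor with bounded lists and subquadratic complexity.

The result is asymptotic. The constants are effective, but our proof gives a very small $\eta$ and a very large $q_0$, and we make no claim about practical lengths. The largest possible $\eta$ is not determined. Nor is the classification complete. We have not decided the case of hard decisions at rate $1/4$ in odd characteristic, the remaining rational matrices in large characteristic, or, in small characteristic, the matrices with few nonzero entries per column that (c) does not cover. It also remains open whether Hermitian codes with $q$ prime can be decoded up to capacity in the worst case, with lists of polynomial size.

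\end{document}
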